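\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Lg}{\mathrm{S}}
\newcommand{\Lu}{\mathrm{L}}

\begin{document}

\title{Short proofs for tight Lipschitz extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sheffield and Smart showed that vector-valued boundary data on a finite graph
have exactly one tight extension, and that it is the limit of the
$p$-harmonic extensions. We obtain both facts from one short argument, with no
lexicographic ordering and no induction. We also give short proofs of their
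characterizations of smooth tight maps in the principal and conformal phases.
In the principal phase, a single perturbation suffices and the regularity
required drops from $C^3$ to $C^1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A Lipschitz map into $\R^m$ usually has many extensions with the least
possible Lipschitz constant. To choose among them, Sheffield and Smart
\cite{SS} introduced \emph{tightness}. Their paper rests on four theorems, two
for finite graphs and two for Euclidean domains. We reprove all four at full
strength, using no result of \cite{SS}. The theorems carry the same numbers
here as there. The graph theorems are proved in Section~\ref{secGraph} and the
Euclidean theorems in Section~\ref{secRn}; the two sections are independent.

\subsection{Tight functions on finite graphs}

Fix a finite connected graph with vertex set $X$, a non-empty set
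$Y\subseteq X$, and a function $g:Y\to\R^m$. An \emph{extension} is a function
$u:X\to\R^m$ equal to $g$ on $Y$. For $x\in X\setminus Y$, put
\[
\Lg u(x):=\max_{y\sim x}|u(y)-u(x)|.
\]
Throughout the paper, the supremum of the empty set is $0$.

\begin{definition}
An extension $v$ is \emph{tighter} than an extension $u$ when
\[
\sup\{\Lg u:\Lg u>\Lg v\}>\sup\{\Lg v:\Lg v>\Lg u\}.
\]
An extension is \emph{tight} when no extension is tighter than it.
\end{definition}

\begin{theorem}\label{EUG}
There is exactly one tight extension of $g$, and it is tighter than each of
the other extensions.
\end{theorem}

\begin{theorem}\label{PlimG}
For $p>0$, let $u_p$ be any extension minimizing
\[
I_p[u]:=\sum_{x\in X\setminus Y}(\Lg u(x))^p.
\]
Then $u_p$ tends to the tight extension as $p\to\infty$.
\end{theorem}

We compare two extensions $u$ and $v$ through one number each: the length of
the longest edge meeting the set $\{u\neq v\}$. If $u$ is a limit point of the
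$u_p$, then its number is strictly the smaller one, and both theorems follow.

\subsection{Tight functions on $\R^n$}

From now on $U\subseteq\R^n$ is a bounded open set. For a Lipschitz map
$u:\bar U\to\R^m$ and $x\in U$, put
\[
\Lu u(x):=\inf_{r>0}\Lip(u,U\cap B_r(x)),
\]
where $\Lip(u,Z)$ is the Lipschitz constant of $u$ on $Z$.

\begin{definition}
Let $u,v:\bar U\to\R^m$ be Lipschitz and equal on $\partial U$. Then $v$ is
\emph{tighter} than $u$ when
\[
\sup\{\Lu u:\Lu u>\Lu v\}>\sup\{\Lu v:\Lu v>\Lu u\},
\]
and $u$ is \emph{tight} when no such $v$ exists.
\end{definition}

Tightness is defined only for Lipschitz maps on $\bar U$, and we make this
standing hypothesis explicit below. A continuous unit vector field $a$ is a
\emph{principal direction field} of a $C^1$ map $u$ if, at every point, the
largest eigenvalue of $Du^tDu$ is simple and has $a$ as an eigenvector. We
write $f_a:=(Df)a$.

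\begin{theorem}\label{Pr}
Let $u:\bar U\to\R^m$ be Lipschitz, and $C^1$ in $U$, with a principal
direction field $a\in C^1(U,\R^n)$. Then $u$ is tight exactly when $u_a$ is
constant along every integral curve of $a$.
\end{theorem}

For $u\in C^2$ the condition reads $(u_a)_a=0$. The statement in \cite{SS} is
the case $u\in C^3$, $a\in C^2$. To prove necessity, we move the images of
short integral curves toward their chords.

\begin{theorem}\label{Co}
Let $U\subseteq\C$, and let $u:\bar U\to\C$ be Lipschitz, and holomorphic in
$U$. Then $u$ is tight exactly when $Q:=u'u'''/(u'')^2$ satisfies
\begin{equation}\label{eqQ}
\Re Q\leq2\quad\text{at every point of $U$ where }u''\neq0.
\end{equation}
\end{theorem}

In \cite{SS} the map is holomorphic near $\bar U$, hence Lipschitz on
$\bar U$. The affine case, listed separately there, is the case in which
\eqref{eqQ} is vacuous. Near a pole the real part of a function is unbounded
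above, so \eqref{eqQ} makes the isolated singularities of $Q$ removable. Both
directions of our proof come from the identity
\begin{equation}\label{eqq}
q'=(2-Q)u',\qquad\text{where } q:=(u')^2/u''.
\end{equation}

\subsection{Earlier proofs}

\subsubsection{The discrete case}

The proof of Theorem~\ref{EUG} in \cite{SS} sorts the values of $\Lg u$ and
minimizes the list lexicographically. For uniqueness, it forms the subgraph of
edges whose length is above a threshold and distinguishes the components that
reach $Y$ from those that do not. Theorem~\ref{PlimG} then takes a second
argument, which applies the uniqueness proof on a subgraph. Hertrich \cite{H}
follows this route for weighted graphs. Ba\v{c}\'ak, Hertrich, Neumayer and
Steidl \cite{BHNS} sort edge lengths instead, as is done in \cite{KRSS} for
$m=1$, and prove uniqueness by moving vertices into $Y$ one at a time. Our
argument has no sorting, threshold subgraph or iteration, and convergence
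needs no separate proof.

\subsubsection{The continuum case}

For necessity in Theorem~\ref{Pr}, the proof in \cite{SS} uses a normal
perturbation to show that the image curves are straight, and then a tangential
one to show that their speed is constant. The chord does both jobs and
involves no derivative of $u$. For Theorem~\ref{Co}, the proof in \cite{SS}
translates \eqref{eqQ} into a convexity property of the inverse map. It then
studies the topology of the superlevel sets of $|u'|$ in one direction, and
the variation of the operator norm at a double singular value in the other. We
replace these steps by a monotone function of one real variable and by the
projection onto a disc. For recent work on critical points of the Lipschitz
constant, with a survey of the literature, see \cite{M}.

\subsection{Notation and preliminaries}

Matrices carry the operator norm, so $\Lu u=|Du|$ on any open set where $u$ is
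$C^1$. We use the following standard properties of a Lipschitz map $v$. The
function $\Lu v$ is upper semicontinuous, and
$|(v\circ\gamma)'|\leq\Lu v(\gamma)|\gamma'|$ almost everywhere for any $C^1$
curve $\gamma$ in $U$; both are immediate from the definition. On a ball, the
Lipschitz constant of $v$ is the essential supremum of $|Dv|$. Finally, $Dv=0$
almost everywhere on $\{v=0\}$. See \cite{EG} for the last two.

If the largest eigenvalue of $A^tA$ is simple, with unit eigenvector $a$, then
\begin{equation}\label{dnorm}
|A+B|^2=|A|^2+2Aa\cdot Ba+O(|B|^2)\quad\text{as }B\to0,
\end{equation}
uniformly on compact sets of such $A$. This is Taylor's formula. Indeed, a
simple eigenvalue depends smoothly on the matrix, and the linear term is
determined by the inequality $|A+B|^2\geq|(A+B)a|^2$, which is an equality at
$B=0$.

\subsection{Acknowledgements}

Several ideas below are borrowed. Averaging two extensions and shrinking the
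result both occur in the uniqueness proof of \cite{SS}; here they are applied
at once to the whole set $\{u\neq v\}$. Property \eqref{AM} is a discrete form
of Aronsson's absolute minimality \cite{A}, and reaching it by letting
$p\to\infty$ is a classical method in the scalar theory \cite{BDM,J}.
Lemma~\ref{yes} abstracts the sufficiency argument given for Theorem~\ref{Pr}
in \cite{SS}, and we claim nothing new for that implication. The idea of
lifting a tangent line in the conformal case is also from \cite{SS}.
Projection onto a convex set is a standard way to prove maximum principles for
systems; see, for example, \cite{DKS}.

\section{Tight functions on graphs}\label{secGraph}

We may assume $Y\neq X$. Call $|u(x)-u(y)|$ the \emph{$u$-length} of the edge
$xy$. For non-empty $A\subseteq X\setminus Y$, let
\[
M_A(u):=\max_A\Lg u,
\]
the greatest $u$-length of an edge with an endpoint in $A$. If two extensions
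$u$ and $v$ agree off $A$, then
\begin{equation}\label{local}
\Lg v(x)>\Lg u(x)\quad\Longrightarrow\quad\Lg v(x)\leq M_A(v).
\end{equation}
Indeed, an edge realizing $\Lg v(x)$ has different lengths for $u$ and $v$, so
it has an endpoint in $A$.

\begin{proof}[{\bf Proof of Theorems \ref{EUG} and \ref{PlimG}}]
Following a shortest path to $Y$ shows that each extension $h$ satisfies
$\max|h|\leq\max|g|+|X|\,I_p[h]^{1/p}$. So minimizers $u_p$ exist. They are
bounded uniformly for $p\geq1$, since
$I_p[u_p]^{1/p}\leq I_p[h]^{1/p}\leq I_1[h]$ for any fixed $h$. Let $u$ be any
limit of $u_p$ along a sequence $p\to\infty$.

We claim that, for every non-empty $A\subseteq X\setminus Y$,
\begin{equation}\label{AM}
M_A(u)\leq M_A(v)\quad\text{whenever $v=u$ off $A$.}
\end{equation}
The extension $v_p:=u_p+v-u$ agrees with $u_p$ off $A$. By \eqref{local}, the
difference $(\Lg v_p)^p-(\Lg u_p)^p$ is at most $M_A(v_p)^p$ everywhere. At a
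vertex maximizing $\Lg u_p$ over $A$, it is at most
$M_A(v_p)^p-M_A(u_p)^p$. Summing gives
\[
0\leq I_p[v_p]-I_p[u_p]\leq|X|\,M_A(v_p)^p-M_A(u_p)^p.
\]
Thus $M_A(u_p)\leq|X|^{1/p}M_A(v_p)$, and \eqref{AM} follows in the limit.

Now let $v\neq u$ be an extension, and take $A:=\{u\neq v\}$ and $K:=M_A(v)$.
By \eqref{AM}, edges meeting $A$ have $u$-length and $v$-length at most $K$.
For $0<\theta\leq1$, define
\[
w_\theta:=\theta\,\frac{u+v}{2}\ \text{ on }A,
\qquad w_\theta:=u\ \text{ off }A.
\]
If an edge $xy$ has exactly one endpoint in $A$, then $u(x)-u(y)$ and
$v(x)-v(y)$ are \emph{distinct} vectors of norm at most $K$. Their midpoint
$w_1(x)-w_1(y)$ therefore has norm less than $K$. The graph is connected, so
such an edge exists and $K>0$. Fix $\theta<1$ so close to $1$ that all these
edges have $w_\theta$-length less than $K$. Edges with both endpoints in $A$
have $w_\theta$-length at most $\theta K<K$. Hence \eqref{AM} gives
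\[
M_A(u)\leq M_A(w_\theta)<K.
\]
In particular, $\Lg v>\Lg u$ at a vertex of $A$ where $\Lg v=K$. Together with
\eqref{local}, with $u$ and $v$ exchanged, this yields
\[
\sup\{\Lg v:\Lg v>\Lg u\}\geq K>M_A(u)\geq\sup\{\Lg u:\Lg u>\Lg v\}.
\]

So $u$ is tighter than every other extension. Two extensions cannot each be
tighter than the other, so $u$ is tight and no other extension is. Since $u$
was an arbitrary limit point of the bounded family $u_p$, the family converges
to it.
\end{proof}

\begin{remark}
After \eqref{AM} was established, no other property of $u$ was needed to show
that it is tight. On a finite graph, tightness is thus equivalent to
\eqref{AM}.
\end{remark}

\section{Tight functions on $\R^n$}\label{secRn}

\subsection{Two tests for tightness}

In this subsection $u:\bar U\to\R^m$ is Lipschitz, and $C^1$ in $U$. Let
$\Omega:=\{x\in U:Du(x)\neq0\}$.

\begin{lemma}\label{yes}
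Suppose that for each $x\in\Omega$ there are a vector $e\neq0$ and a $C^1$
vector field on $\Omega$ whose maximal integral curve
$\gamma:(\alpha,\beta)\to\Omega$ with $\gamma(0)=x$ satisfies
\begin{equation}\label{curve}
(u\circ\gamma)'=e,\qquad|Du(\gamma)|\,|\gamma'|=|e|,\qquad
|Du(\gamma)|\geq|Du(x)|.
\end{equation}
Then $u$ is tight.
\end{lemma}

\begin{proof}
If $v$ is tighter than $u$, there is a point $x$ with $\Lu u(x)>\Lu v(x)$ and
$\Lu u(x)>\sup\{\Lu v:\Lu v>\Lu u\}$. It lies in $\Omega$; let $\gamma$ be its
curve. The third condition in \eqref{curve} forces $\Lu v\leq\Lu u$ along
$\gamma$. The inequality is strict near $x$, by upper semicontinuity.

Since $u$ is bounded and $e\neq0$, the interval $(\alpha,\beta)$ is bounded.
Since $|\gamma'|\leq|e|/|Du(x)|$, the curve has limits $\gamma(\alpha)$ and
$\gamma(\beta)$. They are not in $\Omega$, by maximality, nor in
$U\setminus\Omega$, by the third condition. So they lie in $\partial U$, where
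$u=v$. This gives the contradiction
\[
(\beta-\alpha)|e|=|v(\gamma(\beta))-v(\gamma(\alpha))|
\leq\int_\alpha^\beta\Lu v(\gamma)\,|\gamma'|\,dt<(\beta-\alpha)|e|.\qedhere
\]
\end{proof}

\begin{lemma}\label{no}
Let $V$ be open with $\bar V\subseteq U$, and let $\psi$ be an $\R^m$-valued
$C^1$ map near $\bar V$ that vanishes on $\partial V$. Suppose that, for some
$k\geq0$, the set $W:=V\cap\{|Du|>k\}$ is non-empty and, for all small
$\ep>0$,
\[
|Du+\ep D\psi|<|Du|\quad\text{on }W.
\]
Then $u$ is not tight.
\end{lemma}

\begin{proof}
Redefine $\psi$ to be $0$ off $V$. It is then Lipschitz, say with constant
$C$. Put $v:=u+\ep\psi$. On the open set $\{|Du|>k\}$ we have $|Dv|\leq|Du|$
almost everywhere, and hence $\Lu v\leq\Lu u$ everywhere, because $Du$ is
continuous. Therefore $\sup\{\Lu v:\Lu v>\Lu u\}\leq k+C\ep$. Fix $x\in W$.
For small $\ep$, the number $\Lu u(x)$ exceeds both $\Lu v(x)$ and $k+C\ep$,
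so $v$ is tighter than $u$.
\end{proof}

\subsection{Proofs of main results}

\begin{proof}[{\bf Proof of Theorem \ref{Pr}}]
Note that $|Du|=|u_a|$.

($\Rightarrow$) Suppose $u_a$ is not constant along some integral curve. Then
it fails to be locally constant along the curve at some point. Near that
point, the flow of $a$ gives $C^1$ coordinates $(t,y)\in\R\times\R^{n-1}$ in
which $a=\partial_t$. (The symbol $D$ still denotes the Euclidean derivative.)
After translating these coordinates, we can choose a thin cylinder
$V=\{0<t<T,\ |y|<r\}$, with closure inside the chart, such that
$u_a(0,y)\neq u_a(T,y)$ for all $|y|\leq r$. Define the chord map
\[
\ell(t,y):=\Bigl(1-\frac tT\Bigr)u(0,y)+\frac tT\,u(T,y),
\quad\text{so that}\quad
\ell_a(t,y)=\frac1T\int_0^Tu_a(s,y)\,ds.
\]
The average of a non-constant continuous function with values in a closed
Euclidean ball lies in the open ball. So we can choose $k$ with
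\[
\mu:=\max_{\bar V}|\ell_a|<k<\max_{\bar V}|u_a|.
\]
The set $W=V\cap\{|u_a|>k\}$ is non-empty, and on it
\[
u_a\cdot(\ell_a-u_a)\leq-|u_a|\,(|u_a|-\mu)\leq-k(k-\mu).
\]
Let $\eta:=r^2-|y|^2$ and $\psi:=\eta^2(\ell-u)$. Then $\psi=0$ on
$\partial V$, while $\psi_a=\eta^2(\ell_a-u_a)$ and $|D\psi|=O(\eta)$ on $V$.
By \eqref{dnorm} there is a constant $C$ such that, for all small $\ep>0$,
\[
|Du+\ep D\psi|^2\leq|Du|^2-2\ep k(k-\mu)\eta^2+C\ep^2\eta^2<|Du|^2
\quad\text{on }W.
\]
By Lemma~\ref{no}, $u$ is not tight.

($\Leftarrow$) Apply Lemma~\ref{yes} with the vector field $a$ and
$e:=u_a(x)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Co}}]
Here $|Du|=|u'|$. The identity \eqref{eqq} is the quotient rule.

($\Rightarrow$) Suppose \eqref{eqQ} fails at $z_0$. Then $u'(z_0)$ and
$u''(z_0)$ are non-zero. Replacing $u$ by $(u-u(z_0))/q(z_0)$ affects neither
$Q$ nor tightness, so we may assume $u(z_0)=0$ and $q(z_0)=1$. Use $w=u(z)$ as
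a coordinate near $z_0$, and let $F:=\log(u'/u'(z_0))$, with $F=0$ at $z_0$.
Then $dF/dw=1/q$, and \eqref{eqq} gives $d^2F/dw^2=(Q-2)/q^2$. Thus
$F=w+cw^2+O(|w|^3)$, where $c:=(Q(z_0)-2)/2$. Put $R:=1/\Re c>0$. Since
$w^2=2w\,\Re w-|w|^2$,
\[
\Re F=\bigl(1+2\Re(cw)\bigr)\Re w-|w|^2/R+O(|w|^3).
\]
If $|w-R|\geq R$, then $\Re w\leq|w|^2/(2R)$, and for small $w$ we get
$\Re F\leq-|w|^2/(2R)+O(|w|^3)$. Hence, for a small enough open disc $B$
centered at $z_0$,
\[
|u'|<|u'(z_0)|\ \text{ on }\bar V\setminus\{z_0\},
\qquad\text{where }V:=B\cap\{|u-R|>R\}.
\]
We also arrange that $\bar B\subseteq U$ and $u\neq R$ on $\bar B$. Note that
$z_0\in\bar V$.

Let $P(w):=R+R(w-R)/|w-R|$ be the radial projection onto the circle
$|w-R|=R$, so that $|DP(w)|=R/|w-R|$. Choose $\chi\in C_c^\infty(B)$ equal to
$1$ on an open disc $B'$ centered at $z_0$, and set
\[
\psi:=\chi\,(P\circ u-u),\qquad
k:=\sup_{\bar V\setminus B'}|u'|<|u'(z_0)|.
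\]
Then $\psi=0$ on $\partial V$, and $W=V\cap\{|u'|>k\}$ is a non-empty subset
of $B'$. On $W$ we have $u+\ep\psi=(1-\ep)u+\ep P\circ u$, so for $0<\ep<1$,
\[
|Du+\ep D\psi|\leq\Bigl(1-\ep+\frac{\ep R}{|u-R|}\Bigr)|Du|<|Du|.
\]
By Lemma~\ref{no}, $u$ is not tight.

($\Leftarrow$) We verify the hypothesis of Lemma~\ref{yes} at a point
$x\in\Omega$, working in the component of $U$ that contains $x$. For any
complex $e\neq0$, the maximal solution in $\Omega$ of
\[
\gamma'=e/u'(\gamma),\qquad\gamma(0)=x,
\]
satisfies the first two conditions in \eqref{curve}. If $u$ is affine on the
component, it satisfies the third as well. Otherwise $Q$ and $q$ are
meromorphic there. By \eqref{eqQ}, $Q$ has no poles and $\Re Q\leq2$
throughout. By \eqref{eqq}, $q'$ has no poles, so neither does $q$. Since
$qu''=(u')^2$, the function $q$ is non-zero wherever $u'$ is.

Choose $e:=iq(x)$ and put $h(t):=q(\gamma(t))/e$. Then
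\[
h(0)=-i,\qquad h'=2-Q(\gamma),\qquad
\frac{d}{dt}\log|u'(\gamma)|=\Re\frac1h=\frac{\Re h}{|h|^2}.
\]
So $\Re h$ is non-decreasing and vanishes at $t=0$. Consequently
$|u'(\gamma(t))|$ is smallest at $t=0$, which is the third condition in
\eqref{curve}.
\end{proof}

\section{Questions}

The main problem posed in \cite{SS}, the existence and uniqueness of tight
extensions for arbitrary Lipschitz data on $\partial U$, is not addressed
here. The proofs above suggest two narrower questions.

\begin{question}
Does Theorem~\ref{Pr} remain true when the principal direction field is only
continuous? The condition on $u_a$ still makes sense, but flow coordinates may
not exist.
\end{question}

\begin{question}
Suppose $u$ is a uniform limit, as $p\to\infty$, of minimizers of
$\int_U|Du|^p\,dx$ with fixed Lipschitz boundary values. Must the analogue of
\eqref{AM} hold? That is, if $V\subseteq U$ is open and $v$ is a Lipschitz map
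equal to $u$ off $V$, is $\sup_V\Lu u\leq\sup_V\Lu v$?
\end{question}

\end{document}
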